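\documentclass[letterpaper,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sK}{\mathsf{K}}
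\newcommand{\bK}{\mathbf{K}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\affSn}{\overline{\mathcal{S}_n}}
\newcommand{\ra}{\triangleright}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\IC}{IC}

\title{Kirillov--Reshetikhin $W$-graphs in affine type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every sequence of rectangular partitions we construct a finite $W$-graph of affine type $A$ with nonnegative integer weights, whose undirected part is the Kirillov--Reshetikhin dual equivalence graph. We deduce this from a positivity theorem: the Chevalley generators act with coefficients in $\bN[v,v^{-1}]$ on the global basis of any tensor product of Kirillov--Reshetikhin modules of affine type $A$. The proof realizes this basis by twisted perverse sheaves on moduli stacks of parabolic bundles on $\bP^1$.
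\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kazhdan and Lusztig \cite{KL79} showed how to record a representation of a Hecke algebra by a weighted graph, called a \emph{$W$-graph}. The graphs coming from their cells have nonnegative integer weights, for geometric reasons \cite{KL80}. Stembridge \cite{Ste08} made nonnegativity an axiom and asked which \emph{admissible} graphs exist. For the symmetric group there are as few as possible. Chmutov \cite{Chm15} proved that the undirected edges always form dual equivalence graphs, and Nguyen \cite{Ngu18} proved that every admissible cell is a Kazhdan--Lusztig cell.

In affine type $A$, the tabloids of a given shape form an \emph{affine dual equivalence graph} \cite{CPY18}. Kim and Pylyavskyy \cite{KP} asked whether one can add directed edges to it and obtain a $W$-graph, and they gave an explicit rule for two rows. They also compared their graphs with the periodic $W$-graphs of Lusztig \cite{Lus97}, assuming that the latter have nonnegative weights. McDonough, Pylyavskyy and Wang \cite{MPW} later placed these examples in a much larger family. They attach a \emph{Kirillov--Reshetikhin dual equivalence graph} $\cT(R)$ to any sequence $R$ of rectangles. Tabloids are the case where each rectangle is a single row.

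Our first goal is to answer the existence question for this whole family. We prove in Theorem \ref{thm:graph} that \emph{every $\cT(R)$ is the undirected part of a finite $W$-graph $\Gamma_R$ with nonnegative integer weights}. Moreover, every Kazhdan--Lusztig basis element acts on $\Gamma_R$ with nonnegative coefficients. Under Schur--Weyl duality \cite{CP96}, $\Gamma_R$ affords the module induced from the rectangular, or Speh, modules given by $R$. Kazhdan--Lusztig cells account for sequences of columns, and reversing all edges exchanges columns with rows. Neither source reaches a product such as that of two $3\times3$ squares.

Our second goal is the theorem behind this one. Kashiwara \cite{Kas02} constructed a global basis for tensor products of affinized level zero modules. We prove in Theorem \ref{thm:main} that \emph{for any tensor product of Kirillov--Reshetikhin modules of affine type $A$, the divided powers of the Chevalley generators act on this basis with coefficients in $\bN[v,v^{-1}]$}.

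Positivity is known for tensor products of highest weight modules; see \cite{FL,FH} and the references there. At level zero, one rectangle is covered by \cite{Lus93} and cyclic symmetry. Products of columns are governed by the cells of the modified quantum group \cite{BN04} and the geometry of affine flag varieties \cite{Lus99}. Products of rows belong to the setting of Lusztig's periodic modules, which are related to modular representations in \cite{BM13,BL}. To our knowledge the general case is new. A categorical approach to induced modules, through complexes of Soergel bimodules, was begun in \cite{MMV}.

The proof has two parts. For one rectangle with $a$ rows and $b$ columns, we take $b$ copies of a rigid parabolic bundle of rank $a$ on $\bP^1$. We show that the resulting intersection cohomology sheaf, twisted by a quadratic character, generates the Kirillov--Reshetikhin module. For several rectangles, we take direct sums of such bundles with slopes far apart. There Verdier duality agrees with the algebraic bar involution up to a correction which acts on each tensor factor separately, and which does not change the structure constants.

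Several ideas are borrowed. The quantum group acts by Hecke modifications, as in \cite{GV93,Lus99,Sch04}. The first part was suggested by rigid automorphic sheaves \cite{HNY13} and by the description of Speh representations as residues of Eisenstein series \cite{MW89}, although no automorphic forms are used. The second part imitates the stabilization of Kazhdan--Lusztig polynomials in \cite{Lus80}.

The paper is arranged as follows. Sections 2 and 3 fix notation for quantum groups and $W$-graphs. In Section 4 we state the positivity theorem and construct $\Gamma_R$ from it. Section 5 introduces the sheaves, and Sections 6 and 7 prove the theorem for one rectangle and for several. Section 8 treats periodic $W$-graphs.

\section{Definitions and Notations}

\subsection{The quantum affine algebra}
Fix $N\geq3$ and put $[k]=(v^k-v^{-k})/(v-v^{-1})$. Let $U$ be the quantum group of type $A_{N-1}^{(1)}$ over $\bQ(v)$, with generators $E_j,F_j,K_j^{\pm1}$ for $j\in\bZ/N$. Let $U_0$ be the subalgebra generated by those with $j\neq0$. We follow \cite{Lus93}, so that
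\[
\Delta(E_j)=E_j\otimes1+K_j\otimes E_j,\qquad \Delta(F_j)=F_j\otimes K_j^{-1}+1\otimes F_j .
\]
All modules are graded by finitely many weights $\mu\in\bZ^N$, with coordinates indexed by $\bZ/N$. Here $K_j$ acts by $v^{\mu_j-\mu_{j+1}}$, and $F_j$ adds $\epsilon_{j+1}-\epsilon_j$ to the weight. On a $U^{\otimes m}$-module, a superscript $[i]$ denotes the action of the $i$-th factor, and $U$ acts through the coproduct.

A formal sum of basis vectors is called \emph{integral} if its coefficients lie in $\bZ[v^{\pm1}]$, and \emph{small} if they lie in $v^{-1}\bZ[v^{-1}]$.

\begin{lem}\label{lem:sl2}
Let $g$ be a nonzero linear map between $U$-modules which commutes with $E_j$ and shifts weights by $\nu$. Then $\nu_j\geq\nu_{j+1}$. A weight-preserving linear map commutes with $E_j$ if and only if it commutes with $F_j$.
\end{lem}
\begin{proof}
By complete reducibility for $U_v(\mathfrak{sl}_2)$, we may assume that the source and target are irreducible, of highest weights $k$ and $l$. Put $c=\nu_j-\nu_{j+1}$. The lowest vector generates the source under $E_j$, so its image is nonzero. This image has weight $c-k$ and is killed by $E_j^{k+1}$. Hence $c-k\geq-l$ and $c+k\geq l$, that is, $c\geq|k-l|$. If $c=0$, then $k=l$ and $g$ sends the lowest vector to a lowest vector, so it commutes with $F_j$. The converse is symmetric.
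\end{proof}

\subsection{Kirillov--Reshetikhin modules}
A \emph{rectangle} is a weight $\lambda=(b^a,0^{N-a})$ with $b\geq1$ and $1\leq a<N$. Let $V(\lambda)$ be the irreducible $U_0$-module with highest vector $u$ of weight $\lambda$, and let $B(\lambda)$ be its canonical basis. Put
\[
Y=(F_{N-1}F_{N-2}\cdots F_{a+1})(F_1F_2\cdots F_a).
\]
Then $Yu$ belongs to $B(\lambda)$ and spans the weight space $\lambda-\epsilon_1+\epsilon_N$. The evaluation homomorphism \cite{Jim86} extends the action of $U_0$ on $W(\lambda)=V(\lambda)[z^{\pm1}]$ to an action of $U$ commuting with $z$. We scale $z$ so that
\[
E_0(zu)=Yu .
\]
This is the affinized \emph{Kirillov--Reshetikhin module}. We use two known facts.
\begin{itemize}
\item[(KR1)] The basis $z^{\bZ}B(\lambda)$ gives a crystal base of $W(\lambda)$ at $v=\infty$. At $z=1$ its crystal is the Kirillov--Reshetikhin crystal $B^{a,b}$ \cite{KKM92,Shi02}.
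\item[(KR2)] A tensor product of modules $W(\lambda)|_{z=1}$ has a simple crystal, and hence is absolutely irreducible \cite{AK97,Kas02}.
\end{itemize}

\subsection{Tensor products}
Fix rectangles $R=(\lambda^1,\dots,\lambda^m)$, where $\lambda^i$ has $a_i$ rows and $b_i$ columns. Put $n_i=a_ib_i$ and $n=\sum n_i$. Set
\[
W_R=W(\lambda^1)\otimes\cdots\otimes W(\lambda^m),\qquad B_R=B(\lambda^1)\otimes\cdots\otimes B(\lambda^m).
\]
For $d\in\bZ^m$ write $z^d=z_1^{d_1}\cdots z_m^{d_m}$ and $u_d=z^d(u\otimes\cdots\otimes u)$. The \emph{standard basis} of $W_R$ is $\bB=\{z^dy\mid d\in\bZ^m,\ y\in B_R\}$.

\begin{lem}\label{lem:rec}
Let $x_d$, for $d\in\bZ^m$, be vectors of weight $(\lambda^1,\dots,\lambda^m)$ in a $U^{\otimes m}$-module, killed by all $E_j^{[i]}$ with $j\neq0$. Then $u_d\mapsto x_d$ extends to a $U^{\otimes m}$-homomorphism on $W_R$ if and only if
\[
E_0^{[i]}x_{d+\epsilon_i}=Y^{[i]}x_d\qquad\text{for all $i$ and $d$.}
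\]
\end{lem}
\begin{proof}
The condition is clearly necessary. In any case there is a unique $U_0^{\otimes m}$-linear extension. The operator $E_0^{[i]}$ commutes with the $F_j^{[i']}$ for $j\neq0$, and these generate $W_R$ from the $u_d$. So the condition makes the extension commute with $E_0^{[i]}$. It then commutes with $F_0^{[i]}$ by Lemma \ref{lem:sl2}.
\end{proof}

The same argument shows that the antilinear involution of $W(\lambda)$ fixing $z^{\bZ}B(\lambda)$ commutes with all $E_j$ and $F_j$. Here antilinear means with respect to $v\mapsto v^{-1}$.

Grade $W(\lambda)$ by $\deg u=0$, $\deg F_j=1$, $\deg E_j=-1$ and $\deg z=N$. For $x\in\bB$, let $D_i(x)$ be the sum of the degrees of its first $i$ factors. Let $\widehat W_R$ be the space of formal sums of elements of $\bB$ on which $D_1,\dots,D_m$ are bounded below. It is free with basis $B_R$ over the domain $\widehat Z$ of series in $z_1,\dots,z_m$ satisfying the same condition. We call a map \emph{triangular} if it preserves $D_m$ and does not lower any $D_i$.

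Compose the involutions of the factors with the iterated quasi-$R$-matrix \cite[4.1.2, 27.3]{Lus93}. This gives an antilinear involution $\Psi_0$ of $\widehat W_R$ which commutes with all $E_j$, $F_j$ and $z_i$. It is triangular, and $\Psi_0(x)-x$ involves only terms with larger $\sum_iD_i$. By weights, $\Psi_0(u_0)=fu_0$ for some $f\in\widehat Z$ with constant term $1$. Following \cite{Kas02}, put $\Psi=f^{-1}\Psi_0$. This is an involution with the same properties, and it fixes every $u_d$.

\section{$W$-graphs}

\subsection{Admissible graphs}
Let $\affSn$ be the affine symmetric group, for $n\geq3$. Its Hecke algebra has generators $T_j$, $j\in\bZ/n$, satisfying the braid relations and $(T_j-v^2)(T_j+1)=0$. Put $C_j=v^{-1}(T_j+1)$.

We use the conventions of \cite{Ste08,KP}. An \emph{$\affSn$-graph} is a locally finite graph with weights $m(x\ra y)$ and labels $\tau(x)\subset\bZ/n$, such that
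\begin{equation}\label{eq:wgraph}
C_jx=
\begin{cases}
[2]\,x & \text{if } j\notin\tau(x),\\
\sum_{y\,:\,j\notin\tau(y)}m(x\ra y)\,y & \text{if } j\in\tau(x)
\end{cases}
\end{equation}
defines a representation. We set $m(x\ra y)=0$ when $\tau(x)\subset\tau(y)$. The graph is \emph{nb-admissible} if its weights lie in $\bN$ and $m(x\ra y)=m(y\ra x)$ whenever $\tau(x)$ and $\tau(y)$ are incomparable. The edges between such vertices form its \emph{undirected part}.

\subsection{A criterion}
The next lemma is a form of Stembridge's rules \cite{Ste08}.

\begin{lem}\label{lem:crit}
Suppose that a representation is given by \eqref{eq:wgraph}, with finite sums and with weights $m_j(x\ra y)\in\bN$ that may depend on $j$. Then they do not depend on $j\in\tau(x)\setminus\tau(y)$, and they satisfy the condition of nb-admissibility. Each undirected edge has weight one. It joins vertices $x,y$ with $j\in\tau(x)\setminus\tau(y)$ and $i\in\tau(y)\setminus\tau(x)$ for some adjacent $i,j$.
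\end{lem}
\begin{proof}
Write $C_j=[2]e_j+X_j$, where $e_j$ projects onto the span of the $x$ with $j\notin\tau(x)$, and $X_j=e_jX_j(1-e_j)$ is an integer matrix. We compare powers of $[2]$ in the braid relations.

For nonadjacent $i,j$ we get $e_iX_j+X_ie_j=e_jX_i+X_je_i$. So $m_i(x\ra y)=m_j(x\ra y)$ if $i,j\in\tau(x)\setminus\tau(y)$. Also $m_j(x\ra y)=0$ if $j\in\tau(x)\setminus\tau(y)$ and $i\in\tau(y)\setminus\tau(x)$.

For adjacent $i,j$ the relation is $C_iC_jC_i-C_i=C_jC_iC_j-C_j$. The coefficient of $[2]^2$ gives $m_i(x\ra y)=m_j(x\ra y)$ if $i,j\in\tau(x)\setminus\tau(y)$. Put $P=e_i(1-e_j)$ and $P'=e_j(1-e_i)$. The coefficient of $[2]$ shows that $PX_iP'$ and $P'X_jP$ are inverse maps between the images of $P'$ and $P$. Their entries lie in $\bN$, so they are inverse permutation matrices.
\end{proof}

\section{$\affSn$-graph $\Gamma_R$ for a sequence of rectangles}

\subsection{Positivity of the global basis}
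Our main theorem is the following. Its proof occupies Sections 5--7.

\begin{thm}\label{thm:main}
Let $R$ be any sequence of rectangles.
\begin{enumerate}
\item For each $x\in\bB$ there is a unique $\Psi$-invariant $G(x)\in\widehat W_R$ such that $G(x)-x$ is small.
\item Every divided power $E_j^{(r)}$ or $F_j^{(r)}$ acts on the basis $\{G(x)\}$ with coefficients in $\bN[v^{\pm1}]$.
\item If $N=n$, then $C_j=F_jE_j$ defines an action of the Hecke algebra on the weight space $(1^n)$. Every Kazhdan--Lusztig basis element $C'_w$ acts on the $G(x)$ of this weight with coefficients in $\bN[v^{\pm1}]$.
\end{enumerate}
\end{thm}

Up to conventions, the basis in (1) is the global basis of \cite{Kas02}; we obtain it again in the course of the proof. The new content is the positivity in (2) and (3). Uniqueness gives $G(z^dx)=z^dG(x)$. The coefficients in (2) are invariant under $v\mapsto v^{-1}$, since the generators commute with $\Psi$.

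\begin{example}
Let $R$ consist of two single boxes, and let $y_1,\dots,y_N$ be the basis of the vector representation. Then
\[
G(y_2\otimes y_1)=z_1E_2\cdots E_{N-1}E_0u_0=y_2\otimes y_1+v^{-1}z_1z_2^{-1}\,y_1\otimes y_2,
\]
and $E_1G(y_2\otimes y_1)=(1+z_1z_2^{-1})\,G(y_1\otimes y_1)$.
\end{example}

\begin{lem}\label{lem:finite}
Each $E_jG(x)$ and $F_jG(x)$ is a finite combination of the $G(x')$.
\end{lem}
\begin{proof}
We use a trace argument, as in \cite{Ste12}. Write the generators as matrices over $\widehat Z$ in the basis $\{G(y)\mid y\in B_R\}$. The entries are series in $z$ with coefficients in $\bN[v^{\pm1}]$. The trace of any product of generators is a Laurent polynomial in $z$, since it can be computed in the basis $B_R$.

By (KR2), the module is irreducible over the fraction field of $\widehat Z$. So for any $y,y'$, some product $A$ of generators has a nonzero $(y,y')$ entry. Let $X$ be a generator. The product of that entry with the $(y',y)$ entry of $X$ is a summand of the trace of $AX$, and nothing cancels. Hence the $(y',y)$ entry of $X$ is a Laurent polynomial in $z$.
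\end{proof}

We may therefore set all $z_i=1$ in the span of the $G(x)$. This gives a $U$-module $\overline W_R$ with basis $\{G(y)\mid y\in B_R\}$. It has the same traces as $W_R|_{z=1}$, so the two are isomorphic by (KR2). Since $G(x)-x$ is small, (KR1) and the tensor product rule show that the $G(y)$ give a crystal base of $\overline W_R$. Its crystal is $B_R=\bigotimes B^{a_i,b_i}$.

\subsection{$\Gamma_R$ is an $\affSn$-graph}
Now let $N=n$. (This excludes the single column of height $n$, whose graph has one vertex.) The vertices of $\cT(R)$ are the elements $y\in B_R$ of weight $(1^n)$, with labels
\[
\tau(y)=\{j\mid\tilde e_jy=0\}.
\]
For adjacent $i,j$, each $\{i,j\}$-component of $B_R$ which is an adjoint crystal of $\mathfrak{sl}_3$ and meets this weight contains two vertices. These are joined by an edge. This is the description of $\cT(R)$ by commutators of crystal operators in \cite[Section 3]{MPW}.

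\begin{thm}\label{thm:graph}
The action of the $C_j$ on the $G(y)$ of weight $(1^n)$ in $\overline W_R$ is given by a finite nb-admissible $\affSn$-graph $\Gamma_R$, whose undirected part is $\cT(R)$. It affords the weight space $(1^n)$ of $W_R|_{z=1}$, and every $C'_w$ acts on it with coefficients in $\bN[v^{\pm1}]$.
\end{thm}
\begin{proof}
All weights have nonnegative entries. So in positions $j,j+1$, the $j$-strings through $(1^n)$ involve only $(2,0)$, $(1,1)$ and $(0,2)$. On the first of these weight spaces $F_j=\tilde f_j$, and on the second $E_j=[2]\tilde e_j$.

Suppose that $j\notin\tau(y)$, so that $y=\tilde f_jy'$. The coefficients of $F_jG(y')-G(y)$ are invariant under $v\mapsto v^{-1}$ and vanish at $v=\infty$. Hence $G(y)=F_jG(y')$, and $C_jG(y)=[2]G(y)$.

Suppose that $j\in\tau(y)$. Then the coefficients of $E_jG(y)=[2]\tilde e_jG(y)$ are regular at $v=\infty$ and invariant under $v\mapsto v^{-1}$. So they are constants, and they lie in $\bN$ by Theorem \ref{thm:main}. Applying $F_j$ gives the second line of \eqref{eq:wgraph}. Lemma \ref{lem:crit} now shows that we have an nb-admissible graph.

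To find its undirected edges, fix adjacent $i,j$. A vertex has exactly one of $i,j$ in its label if and only if its $\{i,j\}$-component is adjoint. For the corresponding $U_v(\mathfrak{sl}_3)$, the module $\overline W_R$ is based. By \cite[27.1.7, 27.1.8]{Lus93} it has a based filtration whose adjoint layer is a direct sum of adjoint modules with their canonical bases, one for each such component. In an adjoint module the two basis vectors of weight zero are joined by an edge of weight one. So the undirected edges are those of $\cT(R)$. The remaining claims were shown above.
\end{proof}

\begin{example}
Let $R$ consist of the row $(2)$ and the column $(1,1)$. The labels are the six two-element subsets of $\bZ/4$, so there are no directed edges. The graph $\Gamma_R$ joins each of $\{1,3\}$ and $\{2,4\}$ to each of the other four vertices.
\end{example}

\section{Twisted sheaves on the moduli of parabolic bundles}

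\subsection{Parabolic bundles}
Let $\Bbbk=\overline{\mathbb F}_p$ for an odd prime $p>n$, and let $t$ be the coordinate on $\bP^1$. A \emph{parabolic bundle} $\cE$ consists of:
\begin{itemize}
\item a chain of vector bundles $\cdots\subset\cE_j\subset\cE_{j+1}\subset\cdots$ on $\bP^1$ with $\cE_{j+N}=\cE_j\otimes\cO([0])$;
\item subspaces $L'\subset L$ of the fiber $\cE|_1$;
\item a flag with $N$ steps in the fiber $\cE|_\infty$, with repetitions allowed.
\end{itemize}
Its \emph{weight} is given by $\mu_j=\dim\cE_j/\cE_{j-1}$. We put $c(\cE)=\dim L$. Let $\cP$ be the moduli stack of parabolic bundles of rank at most $n$.

All our sheaves are \emph{twisted}. This means that they are $\overline{\bQ}_\ell$-complexes on the gerbe of square roots of the line $\det(\cE|_1/L')$, on which the group $\{\pm1\}$ of the gerbe acts by the sign character. On $\cP^m$ we use the tensor product of the $m$ lines. Verdier duality $\bD$ preserves twisted sheaves, and the tensor product of two twisted sheaves is untwisted.

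\subsection{Grothendieck groups}
Let $\cU\subset\cP^m$ be a locally closed substack of finite type. It is a quotient stack, as is its gerbe, so the results of \cite{BBD} apply. By a \emph{simple sheaf} we mean a simple perverse sheaf which descends to a pure sheaf of weight $0$ over some finite field. Let $\sK(\cU)$ be the $\bQ(v)$-vector space with the simple sheaves as basis. Its \emph{bar involution} is antilinear and fixes this basis. For a union of components of $\cP^m$, we define $\sK$ as the inverse limit over open substacks of finite type.

A mixed complex $\cF$ has the class
\[
[\cF]=\sum_{i,w}(-1)^{i+w}v^w\,[\operatorname{gr}^W_w{}^p\!H^i\cF],
\]
where the brackets on the right count simple constituents over $\Bbbk$. The shift $[-1](-\tfrac12)$ multiplies it by $v$. The class factors through the Grothendieck group of mixed complexes. So identities between pullbacks and pushforwards can be checked on Frobenius traces, with $v^2$ the size of the finite field.

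We need two consequences of the theory of weights.
\begin{itemize}
\item[(W1)] Let $\jmath$ be a locally closed embedding and $\cG$ a simple sheaf. Then $[\jmath_!\cG]-[\jmath_{!*}\cG]$ is small. So is the class of the restriction of $\jmath_{!*}\cG$ to any locally closed substack disjoint from the image of $\jmath$.
\item[(W2)] Put $\langle\cF,\cG\rangle=[H^*_c(\cU,\cF\otimes\cG)]\in\bZ((v^{-1}))$. For simple sheaves this lies in $\bZ[[v^{-1}]]$. Its constant term is $1$ if $\cG\cong\bD\cF$, and $0$ otherwise.
\end{itemize}
The first holds because the restriction to the boundary has weights $\leq0$ and lies in negative perverse degrees. The second holds because $H^i_c(\cU,\cF\otimes\cG)$ has weights $\leq i$ and is dual to $\operatorname{Ext}^{-i}(\cF,\bD\cG)$.

\subsection{The action of $U$}\label{sec:action}
Consider the stack of pairs $\cE'\subset\cE$ which differ only in the terms of index $j$ modulo $N$, where the colength is $r$. Its projections $\pi$ to $\cE$ and $\pi'$ to $\cE'$ are Grassmannian bundles, of relative dimensions $\kappa$ and $\kappa'$. They respect the twisting. Put
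\[
F_j^{(r)}=v^{-\kappa}\pi'_!\pi^*,\qquad E_j^{(r)}=v^{-\kappa'}\pi_!\pi'^*.
\]
For $r=1$ and a source of weight $\mu$, the scalar factors are $v^{1-\mu_j}$ and $v^{1-\mu_{j+1}}$ respectively.

These operators define an action of $U$ on $\sK(\cP)$, and of $U^{\otimes m}$ on $\sK(\cP^m)$. Indeed, the relations involve only counts of lattice chains at $0$, which are those of \cite{GV93,Lus99}. By the decomposition theorem and the relative hard Lefschetz theorem, each operator sends a simple sheaf to a combination of simple sheaves with bar-invariant coefficients in $\bN[v^{\pm1}]$. In particular it commutes with the bar involution. It also commutes with the linear map $x\mapsto x^\vee$ which sends each simple sheaf to its Verdier dual.

If $N=n$, then on the weight $(1^n)$ the operator $vF_jE_j$ is summation over the projective line of choices of $\cE_j$. So it is $1+T_j$ for the usual action of the Iwahori--Hecke algebra. The element $C'_w$ acts by convolution with the intersection cohomology sheaf of a Schubert variety \cite{KL80}. Hence it too has coefficients in $\bN[v^{\pm1}]$.

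\subsection{A bound on the weights}
The following lemma is the reason for the twisting. Its proof uses Higgs fields in the manner of \cite{CB04}.

\begin{lem}\label{lem:bound}
A twisted sheaf has zero stalk at $\cE$ unless $\mu_j\leq c(\cE)$ for all $j$. The same holds for each factor of $\cP^m$.
\end{lem}
\begin{proof}
Suppose first that $\cE$ has a direct summand of rank one with $L=0$. Scaling this summand gives a copy of $\mathbb G_m$ acting with weight one on $\det(\cE|_1/L')$. Its preimage in the automorphism group on the gerbe is connected and contains $\{\pm1\}$. A connected group acts trivially on stalks, so the stalk is zero.

Both $\mu_j$ and $c$ are additive. It remains to prove that $\mu_j\leq c$ for an indecomposable $\cE$, of rank $r$, which is not a line bundle with $L=0$. We cannot have both $\mu_j=r$ and $c=0$. For then only the flag at $\infty$ would be nontrivial, and a bundle on $\bP^1$ with one flag is a sum of line bundles.

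Regard $\cE$ as the bundle $\cE_N$ with flags at $0$, $1$ and $\infty$. Assign a scalar $\xi$ to each graded piece of each flag. Take $\xi=1$ on all pieces at $\infty$, and $\xi=0$ on $\cE_j/\cE_{j-1}$ and on $\cE|_1/L$. There is another nonzero piece at $0$ or $1$, of dimension less than $p$. So we can choose the remaining scalars with $\sum\xi\cdot\dim=0$ in $\Bbbk$.

We look for a map
\[
\Phi:\cE_N\to\cE_N\otimes\Omega([0]+[1]+[\infty])\cong\cE_N\otimes\cO(1)
\]
whose residues preserve the flags and act on the graded pieces by these scalars. By Serre duality, the obstruction is the functional $g\mapsto\sum\xi\cdot\operatorname{tr}(\operatorname{gr}g)$ on $\End(\cE)$. It vanishes, because each $g$ is a scalar plus a nilpotent. So $\Phi$ exists.

Now $\det\Phi$ is a section of $\cO(r)$ which is nonzero at $\infty$. The residue of $\Phi$ has corank at least $\mu_j$ at $0$, and at least $r-c$ at $1$. Counting zeros gives $\mu_j+r-c\leq r$.
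\end{proof}

\subsection{Extremal sheaves}
Call a simple sheaf $\cF$ on $\cP^m$ \emph{extremal} if it has weight $(\lambda^1,\dots,\lambda^m)$ and lies on a component where $c(\cE^i)=b_i$ for all $i$. By Lemma \ref{lem:bound}, it is killed by all $E_j^{[i]}$ with $j\neq0$. So there is a $U_0^{\otimes m}$-homomorphism
\[
\iota_\cF:V(\lambda^1)\otimes\cdots\otimes V(\lambda^m)\to\sK(\cP^m),\qquad u\otimes\cdots\otimes u\mapsto\cF .
\]

\begin{lem}\label{lem:ext}
The map $(\cF,y)\mapsto\iota_\cF(y)$, for $\cF$ extremal and $y\in B_R$, is injective and takes values in simple sheaves. The operators $Y^{[i]}$ and $E_0^{[i]}$ each send distinct extremal sheaves to distinct simple sheaves.
\end{lem}
\begin{proof}
Exhaust $\cP^m$ by open substacks $\cU$ of finite type defined by conditions on the bundles $\cE_0^i$ alone. Then $U_0^{\otimes m}$ acts on $\sK(\cU)$. Put $(x,x')=\langle x,x'^\vee\rangle$. The projection formula gives
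\[
(F_jx,x')=(x,vK_j^{-1}E_jx')\qquad(j\neq0)
\]
for each factor. This is the rule defining Lusztig's form on $V(\lambda)$ \cite[19.1.2]{Lus93}. Hence
\[
(\iota_\cF(y),\iota_{\cF'}(y'))=(\cF,\cF')\,(y,y').
\]
The canonical basis is almost orthonormal \cite[19.3.3]{Lus93}. By (W2), so are the vectors $\iota_\cF(y)$, for those $\cF$ which are nonzero on $\cU$.

These vectors are integral and bar-invariant, because $y$ is obtained from the highest vector by an integral bar-invariant combination of monomials in the $F_j^{(r)}$. Comparing terms of top degree in $v$ and using (W2), we see that they are distinct simple sheaves up to sign.

Each $y$ other than the highest vector occurs in some $F_j^{[i]}y'$, with a coefficient in $\bN[v^{\pm1}]$ by \cite[22.1.7]{Lus93}. The geometric coefficients also lie in $\bN[v^{\pm1}]$. So all signs are $+$, by induction on the weight. This proves the first claim, and with it the claim on $Y^{[i]}$.

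Finally, the last entry of $\lambda^i$ is zero. So on this weight $E_0^{[i]}$ is the shifted pullback along a $\bP^{b_i-1}$-bundle, which sends distinct simple sheaves to distinct simple sheaves.
\end{proof}

\section{Case 1: one rectangle}

In this section $m=1$, and $\lambda$ has $a$ rows and $b$ columns.

\subsection{The bundles $\cQ_s$}
Let $\varpi:\bP^1\to\bP^1$ be the covering $t=w^a$. For $s\in\bZ$, define a parabolic bundle $\cQ_s$ of rank $a$ by
\[
(\cQ_s)_j=\varpi_*\cO\big((\min(j,a)-s)[0]\big)\qquad(0\leq j\leq N).
\]
Its flag at $\infty$ is given by the order of vanishing at $w=\infty$. Its fiber at $1$ is the space of functions on $\varpi^{-1}(1)$, and $L$ is the line of functions supported at $w=1$. Put $L'=L$ if $a$ is odd, and $L'=0$ if $a$ is even. Thus $\cQ_s$ has weight $(1^a,0^{N-a})$ and $c(\cQ_s)=1$, and the dimension of $\cQ_s|_1/L'$ is even.

Every $\Bbbk(t)$-linear endomorphism of $\Bbbk(w)$ is uniquely of the form $g(w)\mapsto\sum_{\zeta^a=1}f_\zeta(w)g(\zeta w)$. It gives a map $\cQ_{s+k}\to\cQ_s$ exactly when every $f_\zeta$ is a section of $\cO(k[0])$, and $f_\zeta(\zeta^{-1})=0$ for $\zeta\neq1$. The last condition says that $L$ is preserved. Therefore
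\begin{equation}\label{eq:hom}
\End(\cQ_s)=\Bbbk,\qquad\Hom(\cQ_s,\cQ_{s+1})=0,\qquad\dim\Hom(\cQ_{s+1},\cQ_s)=a+1 .
\end{equation}

For $d=sb+k$ with $0\leq k\leq b$, put
\[
\cV_d=\cQ_{s+1}^{\oplus k}\oplus\cQ_s^{\oplus(b-k)} .
\]
The group $\Aut(\cV_d)$ is connected, and it acts on $\det(\cV_d|_1/L')$ by the square of a character. So there is a unique simple twisted sheaf on the point $\cV_d$ of $\cP$. Let $\delta_d$ be the class of its extension by zero, and let $\cF_d$ be its intermediate extension. The sheaf $\cF_d$ is extremal and self-dual.

\subsection{The Kirillov--Reshetikhin relation}

\begin{prop}\label{prop:one}
We have $E_0\cF_{d+1}=Y\cF_d$ for all $d\in\bZ$.
\end{prop}
\begin{proof}
By (W1), $\delta_d-\cF_d$ is a small combination of extremal sheaves. By Lemma \ref{lem:ext}, the classes $Y\delta_d$ and $E_0\delta_{d+1}$ therefore differ from the simple sheaves $Y\cF_d$ and $E_0\cF_{d+1}$ by small terms. These two sheaves are self-dual. So by (W2) it suffices to show that
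\[
\langle Y\delta_d,E_0\delta_{d+1}\rangle\in1+v^{-1}\bZ[[v^{-1}]],
\]
computed on an open substack of finite type containing the supports of both complexes.

Write $d=sb+k$ with $0\leq k<b$. Let $Z$ be the variety of maps $f:\cV_{d+1}\to\cV_d$ which are isomorphisms of parabolic bundles away from $0$ and satisfy
\[
(\cV_d)_{j-1}\subset f\big((\cV_{d+1})_j\big)\subset(\cV_d)_j\qquad(1\leq j\leq a),
\]
where the second inclusion has colength one. Composing the correspondences for $Y$ and $E_0$ expresses our pairing as an integral over the stack $Z/(\Aut\cV_d\times\Aut\cV_{d+1})$.

Each of $F_1,\dots,F_a$ and $E_0$ contributes the factor $v^{1-b}$, and the other steps of $Y$ contribute $1$. Put $g=\dim\End\cV_d$ and $g'=\dim\End\cV_{d+1}$. The perverse normalizations of $\delta_d$ and $\delta_{d+1}$ contribute $v^{g+g'}$.

We describe $Z$. By \eqref{eq:hom}, a map $f$ is block triangular. Its diagonal blocks $\cQ_{s+1}^{k+1}\to\cQ_{s+1}^k$ and $\cQ_s^{b-k-1}\to\cQ_s^{b-k}$ are constant matrices. If $f$ is generically invertible, both have full rank. Then $f$ induces a map $\bar f:\cQ_{s+1}\to\cQ_s$ from the kernel of the first block to the cokernel of the second. Automorphisms of the source and target bring $f$ to the form $\mathrm{id}\oplus\bar f$.

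We have $f\in Z$ exactly when $\bar f$ is an isomorphism onto the subobject $\cQ_{s+1}\subset\cQ_s$. By \eqref{eq:hom}, this means that $\bar f$ is a nonzero multiple of the inclusion. Thus $Z$ is a single orbit, and
\[
\dim Z=h-a,\qquad\text{where } h=\dim\Hom(\cV_{d+1},\cV_d).
\]
The stabilizer of a point of $Z$ is the unit group of an algebra, hence connected. So the rank one local system being integrated is trivial, and the integral is $v^{2(\dim Z-g-g')}$ times a series in $1+v^{-1}\bZ[[v^{-1}]]$.

The pairing therefore has leading term $v^e$, where
\[
e=2(h-a)-g-g'-(a+1)(b-1).
\]
From \eqref{eq:hom} we read off
\begin{align*}
h&=k(k+1)+(b-k)(b-k-1)+(a+1)(k+1)(b-k),\\
g&=k^2+(b-k)^2+(a+1)k(b-k),\\
g'&=(k+1)^2+(b-k-1)^2+(a+1)(k+1)(b-k-1).
\end{align*}
Hence $2h-g-g'=(a+1)(b+1)-2$, and $e=0$.
\end{proof}

\section{Case 2: several rectangles}

Let $\cV_d^i$ and $\cF_d^i$ be the objects of Section 6 for the rectangle $\lambda^i$. Let $\cB\subset\cP$ consist of the bundles of rank $n$ whose subspaces at $1$ and $\infty$ have the same dimensions as those of $\bigoplus_i\cV_0^i$. Let $\cX\subset\cP^m$ consist of the tuples $(\cE^1,\dots,\cE^m)$ of ranks $n_1,\dots,n_m$ whose direct sum lies in $\cB$.

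On $\cX$ we have $\sum_i c(\cE^i)=\sum_i b_i$. So by Lemma \ref{lem:bound}, \emph{every simple sheaf on $\cX$ of weight $(\lambda^1,\dots,\lambda^m)$ is extremal}. By Proposition \ref{prop:one} and Lemma \ref{lem:rec}, there is a $U^{\otimes m}$-homomorphism
\[
\iota:W_R\to\sK(\cX),\qquad u_d\mapsto\cF^1_{d_1}\boxtimes\cdots\boxtimes\cF^m_{d_m}.
\]
By Lemma \ref{lem:ext}, it sends $\bB$ injectively to simple sheaves.

\subsection{Very unstable bundles}
For a point of $\cX$, list the degrees of the line bundle summands of $\cE_0^1$ in increasing order, then those of $\cE_0^2$, and so on. Let $P_k$ be minus the sum of the first $k$ entries. For $e,e'\geq0$, let $\cX[e,e']$ be the locus where $-e\leq P_k\leq e'$ for all $k$. It has finite type. It is open, since $P_k$ is upper semicontinuous and, by concavity in each block, the lower bound depends only on the degrees of the $\cE_0^i$.

For a point of $\cB$ and an integer $M$, list the degrees of the summands of $\cE_0$ in increasing order. Cut the list into blocks of sizes $n_1,\dots,n_m$, and subtract $iM$ from each entry of the $i$-th block. The same inequalities define a locally closed substack $\cB^M[e,e']$. It is open in $\cB^M[e,e'+1]$ and closed in $\cB^M[e+1,e']$.

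Let $M$ be large compared with $e$ and $e'$. Then each $\cE\in\cB^M[e,e']$ has a canonical filtration, part of its Harder--Narasimhan filtration, with graded pieces $\cE^i\otimes\cO(iM[\infty])$ for a unique point $(\cE^i)$ of $\cX[e,e']$. The last piece is the subobject. The relevant Ext groups vanish, so the filtration splits.

Thus $\cB^M[e,e']$ has one stratum for each connected component $\gamma$ of $\cX[e,e']$. This stratum is a gerbe over $\gamma$, with a connected unipotent group of dimension
\[
\theta=\sum_{i<i'}\chi\big(\cE^i\otimes\cO(iM[\infty]),\ \cE^{i'}\otimes\cO(i'M[\infty])\big),
\]
where $\chi$ is the Euler form of parabolic bundles. Twisted sheaves on the stratum are the same as twisted sheaves on $\gamma$.

For a component $\gamma$ of $\cX$, put
\[
D_i(\gamma)=\mathrm{const}_i-\sum_{i'\leq i}\ \sum_{j=1}^N\deg\cE_j^{i'},
\]
with the constants chosen so that $\iota$ preserves each $D_i$. Let $\sigma(\gamma)$ be the sum, over all $i$, of the dimensions of all the marked subspaces of $\cE^i\oplus\cdots\oplus\cE^m$ at $1$ and $\infty$. The \emph{order} of $\gamma$ is the pair $(\sum_iD_i,\sigma)$, compared lexicographically.

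Under specialization $D_m$ is constant and no $D_i$ decreases, by semicontinuity of the splitting type of each $\cE_j$. If all $D_i$ stay the same, then the filtration specializes to the filtration. In that case $\sigma$ increases unless we stay in the same stratum. Hence
\begin{equation}\label{eq:closure}
\text{the boundary of a stratum meets only strata of higher order.}
\end{equation}

\subsection{Passing to the limit}
To let $M$ tend to infinity, we consider sequences indexed by $M\geq1$ and ignore finitely many terms. Put
\[
\bK(\cB)=\varinjlim_e\ \varprojlim_{e'}\ \Big(\prod_M\sK(\cB^M[e,e'])\Big/\bigoplus_M\sK(\cB^M[e,e'])\Big).
\]
Define $\bK(\cX)$ by the same formula, with $\cX[e,e']$ in place of $\cB^M[e,e']$. An element of $\bK(\cX)$ is a formal sum of parts on the components of $\cX$, with the $D_i$ bounded below. We view $\iota$ as a map to $\bK(\cX)$, using constant sequences. An element is integral, or small, if it has representatives with that property.

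The operators $E_j$ and $F_j$ change each $P_k$ by at most one. So $U$ acts on $\bK(\cB)$, commuting with the bar involution, and $U^{\otimes m}$ acts on $\bK(\cX)$. Define
\[
\rho:\bK(\cB)\to\bK(\cX)
\]
by restricting to each stratum and multiplying by $v^{-\theta}$. This factor is the shift which matches perverse sheaves on the stratum with perverse sheaves on $\gamma$.

For a simple sheaf $\cG$ on $\cX$, let $\IC(\cG)\in\bK(\cB)$ be the sequence of its intermediate extensions from the corresponding stratum. By (W1) and \eqref{eq:closure},
\begin{equation}\label{eq:IC}
\rho(\IC(\cG))=\cG+(\text{small terms of higher order}).
\end{equation}

\begin{lem}\label{lem:leibniz}
The map $\rho$ is an isomorphism of $U$-modules.
\end{lem}
\begin{proof}
For large $M$, the simple sheaves on $\cB^M[e,e']$ are exactly the intermediate extensions of simple sheaves on its strata. So $\rho$ is bijective by \eqref{eq:IC}.

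We check compatibility with $F_j$ on trace functions. The value of $F_jf$ at $\cE$ is $v^{1-\mu_j}\sum f(\tilde\cE)$. Here $\tilde\cE$ is obtained by enlarging $\cE_j$ along a line of $\cE_{j+1}/\cE_j$, and $\mu=\sum_{i'}\mu^{i'}$ is the weight of $\tilde\cE$. Such a line changes exactly one graded piece $\cE^i$.

A given change of $\cE^i$ comes from an affine space of lines, of dimension $\sum_{i'>i}\mu^{i'}_{j+1}$. In passing from $\cE$ to $\tilde\cE$, the number $\theta$ increases by
\[
\sum_{i'<i}\mu_j^{i'}-\sum_{i'>i}\mu_{j+1}^{i'},
\]
as one sees by splitting the chains at $0$ into chains of rank one. The total exponent of $v$ is therefore
\[
1-\mu_j+2\sum_{i'>i}\mu_{j+1}^{i'}+\sum_{i'<i}\mu_j^{i'}-\sum_{i'>i}\mu_{j+1}^{i'}
=(1-\mu_j^i)-\sum_{i'>i}(\mu_j^{i'}-\mu_{j+1}^{i'}).
\]
This is the term $F_j^{[i]}\prod_{i'>i}(K_j^{[i']})^{-1}$ of the coproduct.

For $E_j$ we sum over hyperplanes in $\cE_j/\cE_{j-1}$. The affine space has dimension $\sum_{i'<i}\mu_j^{i'}$, and $\theta$ changes by the opposite amount. The exponent is $(1-\mu^i_{j+1})+\sum_{i'<i}(\mu_j^{i'}-\mu_{j+1}^{i'})$, which again agrees with the coproduct.
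\end{proof}

We transport the bar involution to $\bK(\cX)$ by $\rho$, and denote it by $x\mapsto\overline x$. It commutes with the $E_j$ and $F_j$ of $U$, and it is triangular. By \eqref{eq:IC}, it conjugates the coefficients of an element and adds terms of higher order. It preserves integral elements.

\subsection{Homomorphisms from $W_R$}
Let $\fH$ be the space of triangular $U$-homomorphisms $W_R\to\bK(\cX)$. Each of them extends to $\widehat W_R$ term by term.

\begin{lem}\label{lem:sep}
Every $h\in\fH$ is a $U^{\otimes m}$-homomorphism.
\end{lem}
\begin{proof}
Fix $i<m$. Use a prime for the action of $U$ on the first $i$ factors, and a double prime for its action on the others. Then
\[
E_j=E_j'+K_j'E_j'',\qquad F_j=F_j'(K_j'')^{-1}+F_j''.
\]
Write $h=\sum_{k\geq0}h_k$, where $h_k$ raises $D_i$ by $k$. Taking the terms of lowest degree in $D_i$, we see that $h_0$ commutes with every $E_j'$ and every $F_j''$.

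Decompose $h_0$ according to the shift $\nu$ of the primed weight. For each nonzero piece, Lemma \ref{lem:sl2} gives $\nu_j\geq\nu_{j+1}$ for all $j\in\bZ/N$. So all $\nu_j$ are equal. Their sum is zero because the ranks are fixed, so $\nu=0$. Thus $h_0$ preserves both weights, and by Lemma \ref{lem:sl2} it commutes with both actions. In particular it is $U$-linear.

We may now apply the argument to $h-h_0$ and continue. Hence $h$ commutes with the action of $U$ on the first $i$ factors, for every $i$. Comparing $i$ with $i-1$ proves the lemma.
\end{proof}

\begin{lem}\label{lem:coef}
Let $h\in\fH$.
\begin{enumerate}
\item The map $h$ is determined by the $h(u_d)$. If these are all integral, or all small, then so is $h(x)$ for every $x\in\bB$.
\item Let $\alpha:\bQ(v)\to\bQ(v)$ be additive. There is a unique $h^\alpha\in\fH$ such that $h^\alpha(u_d)$ is obtained by applying $\alpha$ to the coefficients of $h(u_d)$.
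\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem:sep}, $h(u_d)$ has weight $(\lambda^1,\dots,\lambda^m)$, so it is a combination of extremal sheaves $\cF$. We obtain $h(z^dy)$ from it by replacing each $\cF$ with $\iota_\cF(y)$. Now (1) follows from Lemma \ref{lem:ext}.

By the same lemma, $E_0^{[i]}$ and $Y^{[i]}$ commute with applying $\alpha$ to the coefficients of a combination of extremal sheaves. So the relations of Lemma \ref{lem:rec} are preserved, which gives $h^\alpha$. It is triangular because $h$ is.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For $h\in\fH$, put
\[
h^*(x)=\overline{h(\Psi x)} .
\]
This is linear and triangular, and it commutes with $U$. So $h\mapsto h^*$ is an involution of $\fH$. Since $\Psi$ fixes $u_d$, we have $h^*(u_d)=\overline{h(u_d)}$. By Lemma \ref{lem:coef}, $h^*$ is integral if $h$ is.

Say that $h$ is \emph{homogeneous of order $(k,\sigma)$} if it raises $\sum_iD_i$ by $k$ and takes values on components with the given $\sigma$. By Lemma \ref{lem:sep}, the homogeneous parts of an element of $\fH$ lie in $\fH$. Since $k\geq0$ and $\sigma$ is bounded, the orders can be listed as an increasing sequence.

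Let $\beta$ be the substitution $v\mapsto v^{-1}$. Evaluating on the $u_d$ shows that, for homogeneous $h$,
\begin{equation}\label{eq:star}
h^*=h^\beta+(\text{terms of higher order}).
\end{equation}

\emph{Step 1.} We construct $\phi\in\fH$ with $\phi^*=\phi$, such that $\phi-\iota$ is small and of higher order than $\iota$.

Start with $\phi=\iota$. By \eqref{eq:star}, $\phi-\phi^*$ has higher order than $\iota$. In general, let $g$ be the part of lowest order in $\phi-\phi^*$. It is integral. Since $*$ changes the sign of $\phi-\phi^*$, equation \eqref{eq:star} gives $g^\beta=-g$.

Let $g_-$ be obtained from $g$ by keeping only the negative powers of $v$. It lies in $\fH$ by Lemma \ref{lem:coef}, it is small, and $g=g_--g_-^\beta$. Replacing $\phi$ by $\phi-g_-$ raises the order of $\phi-\phi^*$. Each order is changed at most once, so the process converges to the required $\phi$.

\emph{Step 2.} We prove (1). For $x\in\bB$, the element $\phi(\Psi x)=\overline{\phi(x)}$ is integral. Suppose that $\Psi x$ has a nonintegral coefficient, and choose such a term $x'$ with $\sum_iD_i$ minimal. The coefficient of $\iota(x')$ in $\phi(\Psi x)$ is that coefficient plus contributions from terms with smaller $\sum_iD_i$. These contributions are integral, which is a contradiction.

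So $\Psi$ is an integral unitriangular involution. The usual recursion \cite[24.2.1]{Lus93} gives the existence and uniqueness of $G(x)$.

\emph{Step 3.} Both $\phi(G(x))$ and $\rho(\IC(\iota x))$ are bar-invariant, and both differ from $\iota(x)$ by small terms. A small bar-invariant element is zero, as its part of lowest order shows. Hence
\[
\rho^{-1}\phi(G(x))=\IC(\iota x)\qquad(x\in\bB).
\]
In particular $\rho^{-1}\phi$ is an injective $U$-homomorphism.

Write $F_j^{(r)}G(x)=\sum_{x'}c_{x'}G(x')$, and fix $x'$. Apply $\rho^{-1}\phi$ and restrict to $\cB^M[e,e']$, taking first $e$ and $e'$ large and then $M$ large. We find that $c_{x'}$ is the coefficient of the simple sheaf $\IC(\iota x')$ in $F_j^{(r)}\IC(\iota x)$. By Section \ref{sec:action} it lies in $\bN[v^{\pm1}]$. The same argument applies to $E_j^{(r)}$, which proves (2).

When $N=n$, the Hecke relations hold on the weight $(1^n)$ of $\bK(\cB)$, and each $C'_w$ acts there with nonnegative coefficients, again by Section \ref{sec:action}. The same argument then proves (3). \qed

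\section{Periodic $W$-graphs}

Keep $N=n$. We passed to a finite graph by setting $z_i=1$, but the construction does not require this.

\begin{cor}
The elements $G(x)$ of weight $(1^n)$, for $x\in\bB$, are the vertices of an nb-admissible $\affSn$-graph $\Gamma_R^{\mathrm{per}}$, on which $\bZ^m$ acts freely. Its quotient by any subgroup of $\bZ^m$, formed by adding the weights along orbits, is again nb-admissible. The quotient by $\bZ^m$ is $\Gamma_R$.
\end{cor}
\begin{proof}
The graph is locally finite, by Lemma \ref{lem:finite} and translation invariance. The proof of Theorem \ref{thm:graph} gives \eqref{eq:wgraph} with weights in $\bN$ before setting $z_i=1$, and hence in every quotient. Now apply Lemma \ref{lem:crit}.
\end{proof}

Varagnolo \cite{Var04} compared Lusztig's periodic bases in type $A$ with Kashiwara's global bases, through Schur--Weyl duality. In this sense $\Gamma_R^{\mathrm{per}}$ extends the periodic $W$-graphs of \cite{Lus97} to arbitrary rectangles. If $R$ consists of rows, then $\cT(R)$ is an affine dual equivalence graph \cite{MPW}. For two rows of unequal length, the uniqueness theorem of \cite[Section 8]{KP} therefore identifies $\Gamma_R$ with the graph constructed there.

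\begin{rmk}
The weights of $\Gamma_R$ can be computed from the recursion defining $G(x)$, but we do not give a closed combinatorial rule for them. We also do not address the uniqueness of $\Gamma_R$, or the signs of the coefficients of $G(x)$ in the standard basis. The latter question is the analogue of \cite[Conjecture 13.16]{Lus97}.
\end{rmk}

\begin{thebibliography}{MMV}
\bibitem[AK97]{AK97} T.~Akasaka and M.~Kashiwara, \emph{Finite-dimensional representations of quantum affine algebras}, Publ. RIMS 33 (1997).
\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[BL]{BL} R.~Bezrukavnikov and I.~Losev, \emph{Dimensions of modular irreducible representations of semisimple Lie algebras}, arXiv:2005.10030.
\bibitem[BM13]{BM13} R.~Bezrukavnikov and I.~Mirkovi\'c, \emph{Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution}, Ann. of Math. 178 (2013).
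\bibitem[BN04]{BN04} J.~Beck and H.~Nakajima, \emph{Crystal bases and two-sided cells of quantum affine algebras}, Duke Math. J. 123 (2004).
\bibitem[CB04]{CB04} W.~Crawley-Boevey, \emph{Indecomposable parabolic bundles and the existence of matrices in prescribed conjugacy class closures with product equal to the identity}, Publ. Math. IH\'ES 100 (2004).
\bibitem[Chm15]{Chm15} M.~Chmutov, \emph{Type $A$ molecules are Kazhdan--Lusztig}, J. Algebraic Combin. 42 (2015).
\bibitem[CP96]{CP96} V.~Chari and A.~Pressley, \emph{Quantum affine algebras and affine Hecke algebras}, Pacific J. Math. 174 (1996).
\bibitem[CPY18]{CPY18} M.~Chmutov, P.~Pylyavskyy and E.~Yudovina, \emph{Matrix-ball construction of affine Robinson--Schensted correspondence}, Selecta Math. 24 (2018).
\bibitem[FH]{FH} J.~Fang and X.~He, \emph{Thickening realization and positivity properties of canonical bases}, arXiv:2609.06676.
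\bibitem[FL]{FL} J.~Fang and Y.~Lan, \emph{Lusztig sheaves and tensor products of integrable highest weight modules}, arXiv:2310.18682.
\bibitem[GV93]{GV93} V.~Ginzburg and E.~Vasserot, \emph{Langlands reciprocity for affine quantum groups of type $A_n$}, Internat. Math. Res. Notices (1993).
\bibitem[HNY13]{HNY13} J.~Heinloth, B.~C.~Ng\^o and Z.~Yun, \emph{Kloosterman sheaves for reductive groups}, Ann. of Math. 177 (2013).
\bibitem[Jim86]{Jim86} M.~Jimbo, \emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. 11 (1986).
\bibitem[Kas02]{Kas02} M.~Kashiwara, \emph{On level-zero representations of quantized affine algebras}, Duke Math. J. 112 (2002).
\bibitem[KKM92]{KKM92} S.-J.~Kang, M.~Kashiwara, K.~Misra, T.~Miwa, T.~Nakashima and A.~Nakayashiki, \emph{Perfect crystals of quantum affine Lie algebras}, Duke Math. J. 68 (1992).
\bibitem[KL79]{KL79} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979).
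\bibitem[KL80]{KL80} D.~Kazhdan and G.~Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. 36 (1980).
\bibitem[KP]{KP} D.~Kim and P.~Pylyavskyy, \emph{Two-row $W$-graphs in affine type $A$}, arXiv:1908.04707.
\bibitem[Lus80]{Lus80} G.~Lusztig, \emph{Hecke algebras and Jantzen's generic decomposition patterns}, Adv. Math. 37 (1980).
\bibitem[Lus93]{Lus93} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem[Lus97]{Lus97} G.~Lusztig, \emph{Periodic $W$-graphs}, Represent. Theory 1 (1997).
\bibitem[Lus99]{Lus99} G.~Lusztig, \emph{Aperiodicity in quantum affine $\mathfrak{gl}_n$}, Asian J. Math. 3 (1999).
\bibitem[MMV]{MMV} M.~Mackaay, V.~Miemietz and P.~Vaz, \emph{Induction for extended affine type $A$ Soergel bimodules: first steps}, arXiv:2507.02347.
\bibitem[MPW]{MPW} J.~McDonough, P.~Pylyavskyy and S.~Wang, \emph{Kirillov--Reshetikhin dual equivalence graphs}, arXiv:2510.24490.
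\bibitem[MW89]{MW89} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Le spectre r\'esiduel de $GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).
\bibitem[Ngu18]{Ngu18} V.~M.~Nguyen, \emph{Type $A$ admissible cells are Kazhdan--Lusztig}, arXiv:1807.07457.
\bibitem[Sch04]{Sch04} O.~Schiffmann, \emph{Noncommutative projective curves and quantum loop algebras}, Duke Math. J. 121 (2004).
\bibitem[Shi02]{Shi02} M.~Shimozono, \emph{Affine type $A$ crystal structure on tensor products of rectangles, Demazure characters, and nilpotent varieties}, J. Algebraic Combin. 15 (2002).
\bibitem[Ste08]{Ste08} J.~Stembridge, \emph{Admissible $W$-graphs}, Represent. Theory 12 (2008).
\bibitem[Ste12]{Ste12} J.~Stembridge, \emph{A finiteness theorem for $W$-graphs}, Adv. Math. 229 (2012).
\bibitem[Var04]{Var04} M.~Varagnolo, \emph{Periodic modules and quantum groups}, Transform. Groups 9 (2004).
\end{thebibliography}

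\end{document}
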